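\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\subs}{\subseteq}

\title{Large homogeneous submatrices: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kor\'andi, Pach and Tomon proved that if an $n\times n$ zero-one matrix avoids a $2\times 2$ submatrix in which both 0 and 1 occur, then it has a $cn\times cn$ all-0 or all-1 submatrix. We give a one-page proof of this theorem, which finds such a submatrix of order $\lfloor n/8\rfloor$. We also give a short self-contained proof of their almost linear bound for forbidden $2\times k$ matrices.
\end{abstract}

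\section{Introduction}

In a random $n\times n$ zero-one matrix, the largest all-0 or all-1 square submatrix has only logarithmic order. Excluding a single small submatrix can raise this order to a linear function of $n$. In this paper, we give an elementary explanation of this phenomenon.

All our matrices are zero-one matrices, and a submatrix inherits the order of its rows and columns. We call the all-0 and all-1 matrices \emph{homogeneous}, and all others \emph{inhomogeneous}. A matrix is \emph{$P$-free} if none of its submatrices equals $P$. Our subject is the following theorem from \cite{KPT}.

\begin{theorem}[Kor\'andi, Pach, Tomon]\label{thm:2by2}
There is a constant $c>0$ such that for every inhomogeneous $2\times 2$ matrix $P$, every $P$-free $n\times n$ matrix has a homogeneous submatrix with at least $cn$ rows and at least $cn$ columns.
\end{theorem}

The same paper treats longer forbidden matrices, with a slightly weaker conclusion.

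\begin{theorem}[Kor\'andi, Pach, Tomon]\label{thm:2byk}
For every $2\times k$ matrix $P$ with no homogeneous $2\times 2$ submatrix, there is a constant $c>0$ such that every $P$-free $n\times n$ matrix has a homogeneous submatrix with $n^{1-o(1)}$ rows and at least $cn$ columns.
\end{theorem}

The original proof of Theorem~\ref{thm:2by2} first decides, from the density of the matrix, whether to look for 0-entries or for 1-entries. If $P$ has two 1-entries, it proves a supersaturation lemma and applies it to the dense cells of a grid. If $P$ has one or three 1-entries, then the two densities need different arguments, and the harder one takes three claims about the monotone paths and components of an auxiliary graph.

We do not fix the value of the homogeneous submatrix in advance, and this removes most of the work. The first case becomes a single averaging over pairs of rows. The second case follows, for all densities at once, from an observation about shortest paths. The constant improves along the way, from about $10^{-6}$ to about $1/8$.

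\medskip
Later work has concentrated on Theorem~\ref{thm:2byk}. Its proof in \cite{KPT} rests on a theorem of Fox and Pach \cite{FP} about several partial orders on the same set. Fox and Pham \cite{FPh} strengthened that theorem, and pointed out that the loss in Theorem~\ref{thm:2byk} is therefore only polylogarithmic. Scott, Seymour and Spirkl \cite{SSS} found almost linear homogeneous submatrices in the much more general situation where the biadjacency matrix of a forest and its complement are both forbidden. These results do not give the linear bound of Theorem~\ref{thm:2by2}. Linear bounds under the stronger assumption that all reorderings of a matrix are forbidden can be found in \cite{ATW,KPT,Li}. Our proof of Theorem~\ref{thm:2byk} loses a factor of $O_k((\log n)^k)$, and it uses a short sampling argument in place of any theorem on partial orders.

\bigskip
In Section~\ref{sec:results}, we reduce the two theorems to three explicit statements, and Section~\ref{sec:notation} fixes some terminology. Sections~\ref{sec:columns} and~\ref{sec:gamma} then complete the proof of Theorem~\ref{thm:2by2}, and Section~\ref{sec:general} that of Theorem~\ref{thm:2byk}. These proofs use no outside results. Section~\ref{sec:remarks} contains an application and some remarks.

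\section{Three kinds of forbidden submatrices}\label{sec:results}

We begin with the matrices in which every column is $\binom{0}{1}$ or $\binom{1}{0}$. For these, \cite[Theorem~2.1]{KPT} gives a homogeneous square submatrix of order $10^{-6}n/k$.

\begin{theorem}\label{thm:columns}
Let $k\ge 2$, and let $P$ be a $2\times k$ matrix all of whose columns are inhomogeneous. Then every $P$-free $n\times n$ matrix has a homogeneous $\lceil \frac n8\rceil\times\lfloor \frac{n}{8(k-1)}\rfloor$ submatrix.
\end{theorem}

The next statement corresponds to \cite[Theorem~2.2]{KPT}, where the constant is $1/20$.

\begin{theorem}\label{thm:gamma}
For $\Gamma=\begin{pmatrix}1&1\\1&0\end{pmatrix}$, every $\Gamma$-free $n\times n$ matrix has a homogeneous $\lceil \frac n5\rceil\times\lceil \frac n5\rceil$ submatrix.
\end{theorem}

Up to symmetry, these two results cover all inhomogeneous $2\times 2$ matrices.

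\begin{proof}[Proof of Theorem~\ref{thm:2by2}]
Let $A$ be a $P$-free $n\times n$ matrix. We are free to apply the following operations to $A$ and $P$ simultaneously: transposing, reversing the order of the rows or of the columns, and exchanging 0 and 1. If $P$ has one or three 1-entries, then these operations turn it into $\Gamma$. If $P$ has two 1-entries, then both columns are inhomogeneous either in $P$ or in its transpose. So by Theorem~\ref{thm:gamma} or Theorem~\ref{thm:columns}, $A$ has a homogeneous square submatrix of order $\lfloor n/8\rfloor$. A single entry is also homogeneous, so $c=1/15$ works for every $n$.
\end{proof}

Finally, Theorem~\ref{thm:2byk} is an immediate consequence of the following bound.

\begin{theorem}\label{thm:general}
Let $P$ be a $2\times k$ matrix with no homogeneous $2\times 2$ submatrix. Then for $n\ge 2$, every $P$-free $n\times n$ matrix has a homogeneous submatrix with at least $cn/(\log n)^k$ rows and at least $cn$ columns, where $c>0$ depends only on $k$.
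\end{theorem}

\section{Notation}\label{sec:notation}

We identify rows and columns with their indices, and write $A(i,j)$ for the entry of $A$ in row $i$ and column $j$. Logarithms are to base 2. The \emph{graph of $A$} is the bipartite graph whose vertices are the rows and the columns of $A$, in which row $i$ is adjacent to column $j$ if $A(i,j)=1$.

A \emph{block} is an interval of columns. The \emph{majority value} of a row on a block $B$ is the value it takes more often in $B$, with ties resolved in favor of 0. We say that row $v$ \emph{follows} row $u$ on $B$ if $v$ agrees with $u$ in every column of $B$ where $u$ takes its majority value. In particular, every row follows itself. Note that the followers of a given row on $B$ contain a homogeneous submatrix that uses all of these rows and at least $|B|/2$ columns.

\section{Inhomogeneous columns only--Proof of Theorem~\ref{thm:columns}}\label{sec:columns}

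As in \cite{KPT}, we look for different parts of $P$ in different blocks. The aim is to find a row with many followers.

\begin{proof}[Proof of Theorem~\ref{thm:columns}]
Let $t=\lfloor \frac{n}{8(k-1)}\rfloor$, which we may assume to be positive, and fix $4(k-1)$ disjoint blocks of $2t$ columns each. Say that two rows \emph{cross} on a block if they have the same majority value there, but neither follows the other. In that case, the two rows contain both $\binom{0}{1}$ and $\binom{1}{0}$ within the block. Hence two rows cross on at most $k-1$ blocks, since otherwise we could build $P$ by taking one column from each of $k$ blocks.

Choose two rows $u,v$ and one of the blocks $B$ independently and uniformly at random. The rows have the same majority value on $B$ with probability at least $1/2$, because $p^2+(1-p)^2\ge 1/2$ for all $p$. They cross on $B$ with probability at most $1/4$. So with probability at least $1/4$, one of them follows the other on $B$, and by symmetry, $v$ follows $u$ on $B$ with probability at least $1/8$. Therefore some row has at least $n/8$ followers on some block, and these contain a homogeneous $\lceil n/8\rceil\times t$ submatrix.
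\end{proof}

\section{The matrix \texorpdfstring{$\Gamma$}{Gamma}--Proof of Theorem~\ref{thm:gamma}}\label{sec:gamma}

The idea of considering the connected components of a submatrix comes from \cite[Section~5]{KPT}. The next lemma takes the place of the analysis of monotone paths carried out there. Its proof is the classical chord argument showing that the graph of a $\Gamma$-free matrix has no long induced cycle (see \cite{AF,HKS,L}), applied to a path.

\begin{lemma}\label{lem:corner}
If the graph of a $\Gamma$-free matrix $A$ is connected, then the bottom right entry of $A$ is 1.
\end{lemma}

\begin{proof}
Take a shortest path from the last row to the last column, and suppose that it is not a single edge. Then the topmost row $i$ on the path is not the last row, so it has two neighbors $j<j'$ on the path. As $j$ is not the last column, it has a second neighbor $i'$ on the path, and $i'>i$ by the choice of $i$. Now $A(i,j)=A(i,j')=A(i',j)=1$, and $A$ is $\Gamma$-free, so $A(i',j')=1$. But then the subpath $i',j,i,j'$ can be replaced by one edge, a contradiction.
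\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Let $t=\lceil n/5\rceil$ and $m=3t-2$. Suppose that the $\Gamma$-free $n\times n$ matrix $A$ has no $t\times t$ all-0 submatrix, and let $G$ be the graph of its top left $m\times m$ submatrix.

We first find a component of $G$ with at least $t$ rows and at least $t$ columns. Let $U$ be a union of components. If $U$ has at least $t$ rows, then at most $t-1$ columns of $G$ lie outside $U$, as these columns are 0 in all rows of $U$. So $U$ has at least $2t-1\ge t$ columns. The same is true with rows and columns exchanged. Thus $U$ is either \emph{small}, with at most $t-1$ rows and at most $t-1$ columns, or \emph{large}, with at least $2t-1$ of each. The union of two small sets cannot be large, so it is small. Since $G$ itself is not small, it has a large component $C$.

As $n\ge 5t-4$, there are at least $2t-1$ rows $i\ge m$ in $A$. At most $t-1$ of them are 0 in all columns of $C$, so there is a set $I$ of $t$ rows $i\ge m$ that each have a 1-entry in some column of $C$. Likewise, there is a set $J$ of $t$ columns $j\ge m$ that each have a 1-entry in some row of $C$. For $i\in I$ and $j\in J$, the rows and columns of $C$, together with row $i$ and column $j$, induce a submatrix with a connected graph and with bottom right entry $A(i,j)$. By Lemma~\ref{lem:corner}, this entry is 1. Hence $I$ and $J$ induce a $t\times t$ all-1 submatrix.
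\end{proof}

\section{Longer matrices--Proof of Theorem~\ref{thm:general}}\label{sec:general}

We keep the outline of \cite[Section~6]{KPT}: each column of $P$ gets its own block, rows are compared by inclusion within each block, and the all-1 column of $P$ is used last, in the same way as there. The theorem of Fox and Pach is replaced by the lemma below. We will apply it to down-sets, which are also used to separate the elements of a partial order in \cite{F,FPh}. Isolating one element of a set by sampling at a rate inverse to its size is a standard device, see e.g.\ \cite{VV}.

\begin{lemma}\label{lem:separate}
Let $d\ge 1$, let $X$ and $Y$ be disjoint finite sets, and for each $v\in X\cup Y$, let $D(v)$ be a set with $d\le |D(v)|\le 2d$. Suppose that no element belongs to $D(y)$ for more than half of the $y\in Y$. Then there are $X'\subs X$ and $Y'\subs Y$ with $|X'||Y'|\ge |X||Y|/32$ such that $D(x)\not\subs D(y)$ for all $x\in X'$ and $y\in Y'$.
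\end{lemma}

\begin{proof}
Mark each element of $\bigcup_v D(v)$ independently with probability $p=\frac{1}{8d}$. Let $X'$ consist of those $x\in X$ for which $D(x)$ has a marked element, and let $Y'$ consist of those $y\in Y$ for which $D(y)$ has none. Then $D(x)\not\subs D(y)$ for all $x\in X'$ and $y\in Y'$.

Fix $x\in X$ and $y\in Y$. A given $z\in D(x)\setminus D(y)$ is the only marked element of $D(x)\cup D(y)$ with probability at least $p(1-4dp)=\frac{1}{16d}$. These events are disjoint for different $z$, and each of them implies $(x,y)\in X'\times Y'$. As every $z\in D(x)$ is missing from $D(y)$ for at least half of the $y\in Y$, we get
\[
\mathbb{E}\big(|X'||Y'|\big)\ge \frac{1}{16d}\sum_{x\in X}\sum_{y\in Y}|D(x)\setminus D(y)|\ge \frac{1}{16d}\cdot |X|\cdot\frac{d|Y|}{2}=\frac{|X||Y|}{32}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $A$ be a $P$-free $n\times n$ matrix. By decreasing $c$, we may assume that $n$ is large in terms of $k$. Fix $2k-1$ disjoint blocks of the same odd size $w\ge \frac{n}{2k}$. There is a set $V$ of at least $n/2^{2k-1}$ rows that have the same sequence of majority values on these blocks. One value occurs at least $k$ times in this sequence, say on the blocks $B_1,\dots,B_k$, listed from left to right. Exchanging 0 and 1 in both $A$ and $P$ if necessary, we may assume that this value is 0.

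For $v\in V$ and $1\le s\le k$, let $D_s(v)$ be the set of rows $u\in V$ that $v$ follows on $B_s$. In other words, $u\in D_s(v)$ if, within $B_s$, row $v$ is 0 wherever row $u$ is. This relation is transitive, so $D_s(x)\subs D_s(y)$ whenever $y$ follows $x$ on $B_s$. Equivalently, for $x,y\in V$,
\begin{equation}\label{eq:witness}
\text{if $D_s(x)\not\subs D_s(y)$, then some column of $B_s$ has a 0 in row $x$ and a 1 in row $y$.}
\end{equation}

We have $1\le |D_s(v)|\le n$, so $\lfloor\log |D_s(v)|\rfloor$ takes at most $1+\log n$ values. Hence there are numbers $d_1,\dots,d_k\ge 1$ and a set $W\subs V$ of at least $|V|/(1+\log n)^k$ rows such that $d_s\le |D_s(v)|\le 2d_s$ for all $v\in W$ and all $s$. Set
\[
N=\left\lfloor \frac{|W|}{2}\right\rfloor \qquad\text{and}\qquad m=\frac{N}{2\cdot 32^k}=\Omega_k\left(\frac{n}{(\log n)^k}\right).
\]
We will find a homogeneous submatrix with at least $m$ rows and at least $w/2$ columns. If some row has at least $m$ followers on some $B_s$, then we have one. So we may assume that for every $s$, each row belongs to $D_s(v)$ for fewer than $m$ rows $v\in V$.

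Let $X$ be the first $N$ rows of $W$, and let $Y$ be the last $N$. We shrink these sets once for each inhomogeneous column of $P$. If column $s$ of $P$ is $\binom{0}{1}$, then we apply Lemma~\ref{lem:separate} to the sets $D_s(v)$, and replace $X,Y$ with $X',Y'$. If it is $\binom{1}{0}$, then we do the same with the roles of $X$ and $Y$ exchanged. Throughout this process, $|X||Y|\ge N^2/32^k$ and $|X|,|Y|\le N$, so $|X|,|Y|\ge 2m$. In particular, the hypothesis of the lemma holds at every step.

At the end, take any $x\in X$ and $y\in Y$, and note that $x<y$. If column $s$ of $P$ is inhomogeneous, then by \eqref{eq:witness}, rows $x$ and $y$ contain it within $B_s$. This is also true if column $s$ is all-0, because both rows are 0 on more than half of $B_s$. As $A$ is $P$-free, $P$ must have an all-1 column, say column $q$. By our assumption on $P$, there is no other all-1 column, so rows $x$ and $y$ have no common 1-entry in $B_q$. This holds for all $x\in X$ and $y\in Y$, so every column of $B_q$ is all-0 on $X$ or all-0 on $Y$. One of these alternatives holds for at least $w/2$ columns, which gives an all-0 submatrix with at least $2m$ rows and at least $w/2$ columns.
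\end{proof}

\section{Concluding remarks}\label{sec:remarks}

A bipartite graph is \emph{chordal bipartite} if all of its induced cycles have length 4. It is known that the two vertex classes of such a graph can be ordered so that the biadjacency matrix is $\Gamma$-free \cite{AF,HKS,L}. Kor\'andi, Pach and Tomon used this to find complete or empty subgraphs with parts of size $n/20$. With Theorem~\ref{thm:gamma}, the same deduction gives the following.

\begin{corollary}
In every chordal bipartite graph with $n$ vertices in each class, one can choose $\lceil n/5\rceil$ vertices from each class so that they induce a complete or an empty bipartite graph.
\end{corollary}

The disjoint union of three copies of $K_{n/3,n/3}$ shows that the best constant, here and in Theorem~\ref{thm:gamma}, is at most $1/3$. We do not know its value.

\medskip
The longer arguments of \cite{KPT} also yield density statements, in which any positive proportion of 0-entries forces a large all-0 submatrix. Our proofs of Theorems~\ref{thm:2by2} and~\ref{thm:2byk} bypass these statements, and we have not reproved them.

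According to \cite[Conjecture~1.5]{KPT}, the logarithmic factor in Theorem~\ref{thm:general} should not be needed. In our proof, it is lost in a single step, when we pass from $V$ to $W$ to make the sets $D_s(v)$ roughly equal in size. Every other step costs only a factor depending on $k$.

\end{document}
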